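# Exact exponents and a scaling limit for shortest paths in random spatial networks with long links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kartun-Giles, Barthelemy and Dettmann simulated shortest paths in spatial networks whose edges are weighted by their Euclidean length. They reported two pairs of values for the fluctuation exponent $\chi$ and the wandering exponent $\xi$, with Gaussian travel times. They asked whether a spatial network can have $\xi=3/4$, or non-Gaussian fluctuations. We prove that it can have both. For the supercritical soft random geometric graph in $\mathbb R^d$ whose connection function decays as $r^{-s}$, with $d+1<s<2d$, we show that

$$\chi=\frac{s-d-1}{d-1},\qquad \xi=\frac{s-2}{2(d-1)} .$$

The rescaled travel time and the whole rescaled geodesic converge in law, to the minimum and the unique minimiser of a variational problem on a Poisson process of segments. The same limit arises, with convergence of moments, when such links are added to the Delaunay, Gabriel or relative neighbourhood graph. Hence every pair with $\chi=2\xi-1$ and $1/2<\xi<1$ occurs in every dimension $d\ge2$. The limit law is neither Gaussian nor Tracy–Widom.

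## I. Introduction

A route through a road, wireless or neural network is longer than the straight line between its ends, and it strays from that line. First passage percolation (FPP) describes the two effects by two exponents. It is natural to ask which exponents can occur when the cost of an edge is simply its length.

Kartun-Giles, Barthelemy and Dettmann [1] studied this question numerically for networks on planar Poisson points. They found $(\chi,\xi)=(1/5,3/5)$ for proximity graphs and $(2/5,7/10)$ for excluded region graphs. In both classes they conjectured a Gaussian limit. They left open the derivation of exponents, the law of the transversal deviation, the effect of small isolated clusters, and the existence of spatial models with wandering exponent $3/4$ or non-Gaussian travel times.

We treat these questions rigorously for one of their families, the soft random geometric graph, when the connection function has a power-law tail. We find a continuum of universality classes. It contains both exponent pairs of [1], the Kardar–Parisi–Zhang (KPZ) pair $(1/3,2/3)$, the value $\xi=3/4$, and all larger values below $1$. For each class we identify the scaling limit of the path itself. We do not determine the exponents of the short-range networks simulated in [1].

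Section II reviews earlier work and Section III defines the networks. Section IV states the results and Section V proves them. Section VI shows that the range of $s$ is sharp, and Section VII concludes.

## II. Background: FPP and Euclidean FPP

### A. Scaling exponents

Let $x=0$ and $y=Le_1$. Let $T$ be the length of a shortest path, or geodesic, from $x$ to $y$, and let $D$ be its maximal distance from the line through $x$ and $y$. The exponents are defined in [1] by

$$\operatorname{Var}T\sim C L^{2\chi},\qquad \mathbb E D\sim C' L^{\xi}.$$

They are expected to obey the KPZ relation $\chi=2\xi-1$ [2].

### B. Short-range models

For Euclidean FPP on the complete graph, Howard and Newman proved $\chi\le1/2$ and $\xi\le3/4$ [3]. This is why $3/4$ is called maximal in [1]. Basu, Sidoravicius and Sly studied the KPZ relation and power savings in the variance for planar isotropic models [4]. Armstrong and Bou-Rabee proved $\operatorname{Var}T\le CL^{1-\varepsilon}$ for isotropic finite-range metrics in all dimensions [5]. Recent drafts propose the order $L^{2/3}$ for certain planar metrics; see [6]. These works concern bounds and do not identify a limit law.

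Brito and Hoffman computed exponents for some ergodic lattice weights, where they depend on direction and violate the KPZ relation [7]. Marquis observed $(\chi,\xi)=(0,1/2)$ and non-Gaussian travel times in simulations of networks of chains [8].

### C. Networks with long links

The closest rigorous work is by Biskup [9] and by Hilário and Ungaretti [10]. Biskup built paths in long-range percolation from a binary hierarchy of long edges. Hilário and Ungaretti noted that this gives $T/L\to1$ when $s<2d$. For the related planar ellipses model, with $3<s<4$ in our notation, they proved $T-L\le L^{s/4+\varepsilon}$ with high probability, and had only the trivial lower bound $T\ge L$. In our planar networks the exact order is $L^{s-3}$. For networks of infinite Poisson lines the excess length is logarithmic [11].

We borrow several ideas. Lemma 5 is a version of Biskup's hierarchy, with thin cylinders and a fixed ratio between scales. Poisson variational limits go back to heavy-tailed last passage percolation [12], and our first-moment counts follow the approach of Berger and Torri [13]. Shear invariance is a standard tool for quadratic actions [14].

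## III. Random spatial networks

Let $d\ge2$, and let $\mathcal X$ be a Poisson process of intensity $\rho$ in $\mathbb R^d$. The vertex set is $\mathcal X\cup\{x,y\}$, and every edge is weighted by its Euclidean length. Let $H:(0,\infty)\to[0,1]$ be nonincreasing, with

$$r^sH(r)\to\beta\in(0,\infty)\quad(r\to\infty),\qquad d+1<s<2d. \tag{1}$$

One example is $H(r)=1/(1+r^s)$. It results from Rayleigh fading $e^{-\gamma r^s}$ when each pair has its own exponentially distributed $\gamma$.

### A. Network I: the soft random geometric graph

The graph $G$ joins each pair $a,b$ independently with probability $H(|a-b|)$. There is a finite critical intensity $\rho_c$, and there is almost surely at most one infinite cluster [15, Chapter 6]. We take any $\rho>\rho_c$. We write $\theta>0$ for the probability that a vertex added to $\mathcal X$ lies in an infinite cluster, and we condition on $x$ and $y$ being connected.

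### B. Network II: excluded region graphs with shortcuts

Let $\mathcal B$ be a graph, determined by the vertex set, that contains the relative neighbourhood graph and is contained in the Delaunay triangulation. The Gabriel graph is an example. Network II is $G\cup\mathcal B$, for any $\rho>0$. It is almost surely connected, and we put $\theta=1$.

### C. The limiting network

Write points as $(t,u)\in\mathbb R\times\mathbb R^{d-1}$ and call $t$ time. A *link* is a segment from $(t,u)$ to $(t',u')$ with $t<t'$. Its *span* is $t'-t$. Let $\Xi$ be a Poisson process of links with intensity

$$\lambda\,(t'-t)^{-s}\,dt\,du\,dt'\,du' .$$

Almost surely no two links are collinear, no two have endpoints at the same time, and none has an endpoint at time $0$ or $1$.

A *route* is an absolutely continuous $\mathbb R^{d-1}$-valued function $f$ on a compact time interval, with two properties:

- Its energy $I(f)=\frac12\int|f'|^2$ is finite.
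- Its graph contains links whose time intervals are disjoint and cover almost every time.

Let $W_\lambda$ be the infimum of $I$ over routes from $(0,0)$ to $(1,0)$.

## IV. Results

### A. Scaling exponents

Set

$$\chi=\frac{s-d-1}{d-1},\qquad \xi=\frac{1+\chi}{2}=\frac{s-2}{2(d-1)},\qquad \lambda=\beta\rho^2\theta^2 .$$

Parametrise a geodesic at constant speed as

$$\gamma(t)=\big(Lh_L(t),\,L^\xi f_L(t)\big),\qquad 0\le t\le1,$$

so that $D=L^\xi\|f_L\|_\infty$.

**Theorem 1.** *Almost surely $W_\lambda$ is finite and is attained by a unique route $\varphi_\lambda$. In both networks, as $L\to\infty$,*

$$\Big(\frac{T-L}{L^\chi},\,f_L\Big)\ \Longrightarrow\ (W_\lambda,\varphi_\lambda)\ \overset{\rm law}{=}\ \big(\lambda^{-1/(d-1)}W_1,\ \lambda^{-1/(2d-2)}\varphi_1\big)$$

*in $\mathbb R\times C([0,1],\mathbb R^{d-1})$. In Network II all moments of $(T-L)/L^\chi$ and $D/L^\xi$ converge. In particular,*

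$$\mathbb ET-L\sim \mathbb E[W_\lambda]\,L^\chi,\qquad \operatorname{Var}T\sim \operatorname{Var}(W_\lambda)\,L^{2\chi},\qquad \mathbb ED\sim\mathbb E\|\varphi_\lambda\|_\infty\,L^\xi ,$$

*and the three constants are positive and finite.*

In the plane $\chi=s-3$ and $\xi=s/2-1$. Some values are:

| $s$ | $\xi$ | $\chi$ | Same exponents as |
|---|---|---|---|
| $16/5$ | $3/5$ | $1/5$ | proximity class of [1] |
| $10/3$ | $2/3$ | $1/3$ | KPZ |
| $17/5$ | $7/10$ | $2/5$ | excluded region class of [1] |
| $7/2$ | $3/4$ | $1/2$ | maximal wandering sought in [1] |

### B. Travel time fluctuations

**Theorem 2.** *Almost surely $W_1>0$. There are $c,C>0$ such that, for $0<\varepsilon<1$ and $z>0$,*

$$\mathbb P(W_1\le\varepsilon)\ge c\,\varepsilon^{s/\chi},\qquad \mathbb P(W_1>z)\le Ce^{-cz^{1/(1-\chi)}}.$$

Thus $W_1$ is nonconstant and bounded below. No affine image of it is Gaussian or Tracy–Widom, since those laws have support $\mathbb R$.

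### C. Transversal fluctuations

**Theorem 3.** *Almost surely $0<\|\varphi_1\|_\infty\le\sqrt{W_1/2}$, and*

$$\mathbb P(\|\varphi_1\|_\infty>z)\le Ce^{-cz^{1/(1-\xi)}}.$$

Since $1/(1-\xi)>2$, this tail is lighter than that of the maximum of a Brownian bridge.

## V. Proofs

The constants $c,C$ depend only on $d,\rho,H$, unless they carry a further subscript. We write $B(r)$ for the ball of radius $r$ about the origin. Expected counts are computed by the Mecke formula [16]. Put

$$\sigma=s-\frac{d+1}{2},\qquad \alpha=\frac{d+1}{2\sigma},\qquad \kappa=\frac{3d-1}{2\sigma}.$$

The inequalities in (1) say that $\alpha<1<\kappa$. We will use the identities

$$2+2(d-1)\xi=s,\qquad \frac{d-1}{\sigma}=\frac{1-\alpha}{\chi},\qquad \kappa-1=(1-\alpha)\Big(\frac1\chi-1\Big). \tag{2}$$

A stretch of length $g$ in the network costs an excess of order $g^\chi$. Because $\chi<1$, many tiny gaps could carry a cost that the limiting energy does not see. Lemma 1 rules this out.

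### A. Routes in the limiting network

For a route, let $N(\delta)$ be the number of its links with span greater than $\delta$. Let $U(\delta)$ be the total span of its other links.

**Lemma 1.** *Almost surely, every route from $(0,0)$ to $(1,0)$ satisfies $\delta^\chi N(\delta)\to0$ and $\delta^{\chi-1}U(\delta)\to0$ as $\delta\to0$.*

*Proof.* Fix a starting point $p$ and $K>0$. Consider $m$ links in successive time intervals after $p$, and the polygonal line from $p$ through them. Suppose that this line has energy at most $K$, that its $m$ gaps have total duration at most $g$, and that each span is at least $\ell$. Then

$$\exp\big(2m-m\cdot\text{energy}/K-m\cdot\text{gap duration}/g\big)\ge1 .$$

Insert this factor and integrate over the increments. The expected number of such sequences is at most

$$e^{2m}\left[\int_0^\infty e^{-m\tau/g}\Big(\frac{2\pi K\tau}{m}\Big)^{\frac{d-1}2}d\tau\cdot\lambda\int_\ell^\infty\tau^{-s}\Big(\frac{2\pi K\tau}{m}\Big)^{\frac{d-1}2}d\tau\right]^m\le\Big[CK^{d-1}m^{-\frac{3d-1}2}g^{\frac{d+1}2}\ell^{-\sigma}\Big]^m .$$

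This is at most $e^{-m}$ when $\ell=C'K^{(d-1)/\sigma}m^{-\kappa}g^\alpha$. Apply Borel–Cantelli over $m$ and the $O(\log m)$ dyadic values of $g$ in $[m^{-1/\chi},1]$.

Now take any route from $p$ of duration at most $1$ and energy at most $K$. List its spans as $\ell_1\ge\ell_2\ge\cdots$ and put $g_m=\sum_{i>m}\ell_i$. Replacing parts of the route by chords does not increase its energy. Applying the above to its $m$ longest links gives, for all large $m$,

$$\ell_m\le CK^{(1-\alpha)/\chi}m^{-\kappa}\max(g_m,m^{-1/\chi})^\alpha .$$

The maximum is nonincreasing in $m$, so summation gives

$$g_m\le CK^{(1-\alpha)/\chi}m^{1-\kappa}\max(g_m,m^{-1/\chi})^\alpha .$$

Whichever term attains the maximum, (2) yields $g_m\le CK^{1/\chi}m^{1-1/\chi}$ for large $m$. Hence $\ell_{2m}\le g_m/m\le C(K/m)^{1/\chi}$. Letting $K$ range over the rationals, we find that almost surely every such route satisfies

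$$\limsup_{\delta\to0}\delta^\chi N(\delta)\le C\,I(f). \tag{3}$$

By the Mecke formula, (3) holds simultaneously for $p=(0,0)$ and for $p$ the right endpoint of any link.

Remove the $m$ longest links from a route from $(0,0)$ to $(1,0)$, and apply (3) to the remaining pieces. The limit superior in (3) is then at most $C$ times their total energy. That energy tends to $0$ as $m\to\infty$, since $|f'|^2$ is integrable and the links cover almost every time. This proves the first claim. The second follows from $U(\delta)\le\sum_{j\ge0}2^{-j}\delta\,N(2^{-j-1}\delta)$ and $\chi<1$. ∎

**Lemma 2.** *Almost surely at most one route attains $W_\lambda$.*

*Proof.* Let $h$ be Lipschitz and vanish outside $(0,1)$. Form $\Xi^\tau$ by moving each endpoint $(t,u)$ of each link to $(t,u+\tau h(t))$. The intensity is unchanged, so $\Xi^\tau$ has the law of $\Xi$.

For a route $f$, let $h_f$ be obtained from $h$ by affine interpolation across the time interval of each link of $f$. On that interval $h_f'$ is the average of $h'$, so $I(h_f)\le I(h)$. The map $f\mapsto f+\tau h_f$ is a bijection from the routes of $\Xi$ to those of $\Xi^\tau$. If routes exist, then

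$$W(\Xi^\tau)-\tau^2I(h)=\inf_f\Big[I(f)+\tau\!\int f'\cdot h_f'-\tau^2\big(I(h)-I(h_f)\big)\Big]$$

is a finite concave function of $\tau$. It is therefore differentiable outside a countable set.

At a point of differentiability, let $k=f+\tau h_f$ be any minimiser for $\Xi^\tau$. The corresponding bracket touches the infimum from above, so

$$\frac{d}{d\tau}W(\Xi^\tau)=\int k'\cdot h_f'=\int k'\cdot h' .$$

The last equality holds because $k'$ is constant on each link. Thus all minimisers give the same value of $\int k'\cdot h'$. By Fubini's theorem and invariance of the law, this holds almost surely at $\tau=0$. A countable family of $h$ dense in $H^1_0$ separates any two routes. ∎

### B. Local connectivity

Versions of the next lemma are known [9, 17, 18]. We give a proof under our hypotheses.

**Lemma 3.** *Let $\rho>\rho_c$, and let $M_n$ be the size of the largest component of $G$ restricted to $\mathcal X\cap[0,n]^d$. Then $\mathbb EM_n/n^d\to\rho\theta$, and $\mathbb P(M_n<cn^d)\le e^{-n^c}$ for large $n$.*

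*Proof.* Let $C(0)$ be the cluster of a vertex added at the origin. For every $R$ we have $\mathbb EM_n\le R+\rho n^d\,\mathbb P(|C(0)|\ge R)$. This gives the upper bound on the limit.

Form $G_\varepsilon$ by deleting edges independently with probability $\varepsilon$, coupled monotonically in $\varepsilon$. Let $\theta_\varepsilon$ be its percolation probability. Deleting vertices instead would leave a supercritical graph for small $\varepsilon$. Bond percolation dominates site percolation [19, Section 1.6], so $\theta_\varepsilon>0$.

Moreover $\theta_\varepsilon\to\theta$, by the argument of [20]. Indeed, fix a small $\varepsilon_0$. By uniqueness, a vertex in the infinite cluster of $G$ has a finite path to the infinite cluster of $G_{\varepsilon_0}$, and this path survives for small $\varepsilon$.

Fix $\nu\in(s/2,d)$, a small $\varepsilon$, and then a large $n_0$. For a cube $Q$ of side $n_0$, let $S_Q$ be a largest subset of $\mathcal X\cap Q$ that is connected by $G_\varepsilon$ within distance $R$ of $Q$. By uniqueness and monotone convergence, we can choose $R$ so that $\mathbb E|S_Q|\ge(\rho\theta_\varepsilon-\varepsilon)n_0^d$.

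Put $n_k=2^kn_0$. For a cube $Q$ of side $n_{k+1}$, consider those of its $2^d$ children whose sets have size at least $n_k^\nu$. If every two of these sets are joined by an edge of $G$, let $S_Q$ be their union. Otherwise let $S_Q$ be empty.

Given $G_\varepsilon$ and the edges inside the children, pairs in different children are joined independently with probability at least $c\varepsilon n_k^{-s}$. Hence the mean densities $\mu_k=\mathbb E|S_Q|/n_k^d$ satisfy

$$\mu_{k+1}\ge\mu_k-n_k^{\nu-d}-4^d\rho\,e^{-c\varepsilon n_k^{2\nu-s}}.$$

For large $n_0$ the losses sum to less than $\varepsilon$, so $\mu_k\ge\rho\theta_\varepsilon-2\varepsilon$ for all $k$. Each $S_Q$ is determined within distance $R$ of $Q$, and is connected there.

Choose $\eta>0$ with $2\nu(1-\eta)>s$, and $k$ with $n_k\asymp n^{1-\eta}$. Pack $[0,n]^d$ with $(1-o(1))(n/n_k)^d$ disjoint cubes of side $n_k+2R$. They carry independent copies of $S_Q$. The copies of size at least $n_k^\nu$ are pairwise joined, except with probability at most $n^{2d}\exp(-cn_k^{2\nu}n^{-s})$.

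It follows that $\liminf\mathbb EM_n/n^d\ge\rho\theta_\varepsilon-2\varepsilon$, and we let $\varepsilon\to0$. For a fixed small $\varepsilon$, the variable $|S_Q|/n_k^d$ has mean bounded below and bounded second moment. It therefore exceeds a positive constant with probability bounded below. A Chernoff bound over the copies gives the second claim. ∎

From now on let $n=\exp\sqrt{\log L}$. Tile space by cubes of side $n$, with an independent uniform shift. In Network I, the *core* of a tile is the largest component of $G$ restricted to that tile, with ties broken lexicographically. In Network II it is the set of all vertices in the tile.

The *local edges* are the edges of $G$ of length at most $2\sqrt d\,n$, together with the edges of $\mathcal B$ in Network II. Let $\mathcal F$ be generated by the tiling, the vertices and the edges of $G$ of length at most $2\sqrt d\,n$. It determines the cores and the local edges. Given $\mathcal F$, the longer edges of $G$ are independent.

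**Lemma 4.** *There is an event $\mathcal G\in\mathcal F$, with $\mathbb P(\mathcal G^c)=O(L^{-p})$ for every $p$, on which the following hold.*

*(a) Every tile meeting $B(10L)$ has at least $cn^d$ core vertices.*

*(b) If two such tiles are equal or share a face, any two of their core vertices are joined by a path of local edges of length at most $n^C$.*

*In Network II, moreover, $\mathbb ET^p\le L^{C_p}$ for $L\ge2$.*

*Proof.* In Network I, (a) follows from Lemma 3, since adding $x$ or $y$ cannot shrink a largest component. Two adjacent cores of this size fail to be joined with probability at most $e^{-cn^{2d-s}}$. A tile contains more than $2\rho n^d$ vertices with probability at most $e^{-cn^d}$. A union bound gives (b).

In Network II, (a) is a Poisson estimate. For (b) we use descending chains, as in [21]. If $\{a,b\}$ is not an edge of the relative neighbourhood graph, some vertex $w$ is closer to both $a$ and $b$ than they are to each other. Replace $\{a,b\}$ by $\{a,w\}$ and $\{w,b\}$, and iterate, starting from a pair $\{u,v\}$ with $|u-v|\le r$.

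By induction, each vertex encountered is reached from $u$ or $v$ by a walk with strictly decreasing steps shorter than $r$. Erasing loops makes this walk self-avoiding. From a given vertex, the expected number of such walks with $m$ steps through points of $\mathcal X$ is $(\rho|B(r)|)^m/m!$.

Suppose none starts at $u,v,x$ or $y$. Then the iteration stays within distance $(3m+1)r$ of $u$, so it terminates. It yields a path in $\mathcal B$ whose length is at most $r$ times the number of vertices in that ball. Taking $r=2\sqrt d\,n$ and $m=\lceil n^{d+1}\rceil$ proves (b). Taking $r=L$ and $\{u,v\}=\{x,y\}$, with $m$ the first value for which no such walk exists, gives the moment bound. ∎

In Network I, vertices outside the cores are mostly dead ends. To see this, add a vertex $z$ to $\mathcal X$ and let $C(z)$ be its cluster. Because the shift is uniform,

$$\mathbb P(z\text{ is core})=\frac{\mathbb EM_n}{\rho n^d}\to\theta,\qquad \mathbb P(z\text{ is core},\ |C(z)|<R)\le \frac{R}{\rho n^d}.$$

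Letting $R\to\infty$ after $L\to\infty$, we obtain

$$\mathbb P\big(\{z\text{ is core}\}\,\triangle\,\{|C(z)|=\infty\}\big)\to0. \tag{4}$$

The size and diameter of a finite cluster are tight, and $H(r)\to0$. So if we add another vertex $w$ with $|z-w|\ge L^\xi$, then, uniformly in $z$ and $w$,

$$\mathbb P\big(z\text{ is not core, and }w\text{ has a neighbour in }C(z)\big)\to0. \tag{5}$$

Let $\mathcal A=\mathcal G\cap\{x,y\text{ are core}\}\in\mathcal F$. On $\mathcal A$ the vertices $x$ and $y$ are connected. By (5), the probability that they are connected while $\mathcal A$ fails tends to $0$.

Given the tiling, the core statuses of $x$ and $y$ are independent. By (4), each conditional probability tends to $\theta$ in $L^1$. Thus $\mathbb P(\mathcal A)\to\theta^2>0$. In Network II we simply have $\mathcal A=\mathcal G$. In both networks it suffices to prove convergence in law conditionally on $\mathcal A$.

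### C. Crossing a gap

Call a pair of core vertices $u,v$ *admissible* if $\max(|u|,|v|)+|u-v|\le5L$. Consider paths from $u$ to $v$ that use only local edges and edges of $G$ of length at most $|u-v|$. Let $X(u,v)$ be the least length of such a path, minus $|u-v|$.

**Lemma 5.** *Fix $p\ge1$ and $\delta>0$. For large $L$, on $\mathcal G$, every admissible pair with $|u-v|\le\delta L$ satisfies*

$$\mathbb E[X(u,v)^p\mid\mathcal F]^{1/p}\le C_p(\delta L)^\chi .$$

*The constant $C_p$ does not depend on $\delta$.*

*Proof.* Let $F(g)$ be the supremum of the left side over admissible pairs at distance at most $g$. Passing from tile to tile gives

$$X(u,v)\le n^C(1+|u-v|). \tag{6}$$

Fix $\varepsilon<1/8$ with $2(3\varepsilon)^{\chi/2}\le1$, and let $g=|u-v|\ge n^2$. Take two cylinders of radius $r\in[g^\xi,\varepsilon g]$ about the segment $uv$. The first covers axial distances $[\varepsilon g,2\varepsilon g]$ from $u$, and the second covers the same distances from $v$.

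Since $r\ge n^{2\xi}\gg n$, each cylinder contains at least $cgr^{d-1}$ core vertices. By (2), the conditional probability that no edge of $G$ joins the two sets is at most

$$\exp\big(-cg^{2-s}r^{2(d-1)}\big)=\exp\big(-c(r/g^\xi)^{2(d-1)}\big). \tag{7}$$

If there is no such edge even for $r=\varepsilon g$, use (6). This case has probability at most $e^{-cg^{2d-s}}$, so it contributes $O(1)$ to the $L^p$ norm.

Otherwise choose a joining edge $ab$ for the smallest possible $r$. Then

$$|u-a|+|a-b|+|b-v|-g\le Cr^2/g,$$

and by (7) the right side has $L^p$ norm at most $C_pg^{2\xi-1}=C_pg^\chi$.

The pairs $(u,a)$ and $(b,v)$ are admissible and at distance at most $3\varepsilon g<g/2$. Every pair examined in choosing $ab$ has length between $g/2$ and $g$. So, given $\mathcal F$, the choice of $ab$ is independent of the edges that determine $X(u,a)$ and $X(b,v)$. Minkowski's inequality gives

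$$F(g)\le\max\big\{F(n^2),\ C_pg^\chi+2F(3\varepsilon g)\big\}\qquad(g\ge n^2).$$

By (6), $F(n^2)\le n^C$. Induction over scales, with our choice of $\varepsilon$, gives $F(g)\le2C_pg^\chi+n^Cg^{\chi/2}$ for $g\ge1$. Since $n=L^{o(1)}$, the lemma follows. ∎

### D. Long edges

Consider a path from $x$ to $y$ of length $T$, parametrised at constant speed as in Section IV. Then $\int_0^1|\gamma'-Te_1|^2=2T(T-L)$. With $Y_L=(T-L)/L^\chi$, it follows that

$$I(f_L)\le\frac TL\,Y_L,\qquad \|f_L\|_\infty^2\le\tfrac12I(f_L),\qquad \sup_t|Lh_L(t)-Tt|\le\sqrt{2T(T-L)}. \tag{8}$$

In particular, every path of length at most $L+KL^\chi$ lies in a fixed cylinder $Z$ of length $3L$ and radius $C_KL^\xi$. Its volume is at most $C_KL^{s/2}$.

**Lemma 6.** *For $K,\varepsilon>0$ there is $\delta>0$ such that, for large $L$, the following holds with probability at least $1-\varepsilon$. On every self-avoiding path from $x$ to $y$ of length at most $L+KL^\chi$:*

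*(a) the edges shorter than $\delta L$ have total length at most $\varepsilon L$;*

*(b) all other edges belong to $G$ and join core vertices.*

*Proof.* (a) Put $\Delta=KL^\chi$ and $\psi(z)=|z|-z_1$. The function $\psi$ is nonnegative and subadditive, and its sum over the steps of the path is the length minus $L$.

Suppose the path traverses, in order, $m$ vertex-disjoint edges $a_ib_i$ of $G$ that avoid $x,y$ and have length at least $\ell$. With $b_0=x$,

$$\sum_i\big[\psi(a_i-b_{i-1})+\psi(b_i-a_i)\big]\le\Delta,\qquad \sum_i|a_i-b_{i-1}|\le2L .$$

As in Lemma 1, the expected number of sequences with these properties is at most

$$e^{3m}\Big[\rho^2\int e^{-m\psi(z)/\Delta-m|z|/L}dz\int_{|z|\ge\ell}H(|z|)\,e^{-m\psi(z)/\Delta}dz\Big]^m\le\Big[CK^{d-1}(L/\ell)^\sigma m^{-\frac{3d-1}2}\Big]^m .$$

Here we used polar coordinates, the bound $H(r)\le Cr^{-s}$ for all $r>0$, and the estimate $\int_{S^{d-1}}e^{-q(1-\omega_1)}d\omega\le Cq^{-(d-1)/2}$ for all $q>0$.

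For $\ell=C_KLm^{-\kappa}$ the expected number is at most $e^{-m}$. Among any $2m+2$ edges of the path, some $m$ are vertex-disjoint and avoid $x,y$. So, except with probability $2e^{-m_0}$, the $(2m+2)$th longest $G$-edge of the path is shorter than $C_KLm^{-\kappa}$ for every $m\ge m_0$. The $G$-edges shorter than $\delta L$ then have total length at most

$$(2m_0+1)\delta L+C_KLm_0^{1-\kappa}.$$

Choose $m_0$ large and then $\delta$ small.

In Network II, each edge of $\mathcal B$ is a chord of a ball with no vertex in its interior. On $\mathcal G$, those on our path therefore have length at most $4\sqrt d\,n$. Repeat the count with $H$ replaced by $\mathbf 1\{r\le4\sqrt d\,n\}\le Cn^sr^{-s}$ and with $m_0=\lceil\sqrt L\rceil$. With probability tending to one, their total length is at most

$$Cn\sqrt L+C_Kn^{s/\sigma}L^{1-(\kappa-1)/2}=o(L).$$

(b) Edges of $\mathcal B$ are too short, so only Network I needs an argument. The probability that $x$ or $y$ has an edge of length at least $\delta L$ is $O((\delta L)^{d-s})$.

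Let $ab$ be any other such edge of the path, with $a$ not core. Following the path from $a$ away from $b$, we see that $x$ or $y$ has a neighbour in the cluster of $a$ in the graph on $\mathcal X\setminus\{b\}$. By the Mecke formula, the expected number of these edges is at most

$$C(\delta L)^{-s}\,|Z|\int_Z p_L(a)\,da,$$

where $p_L(a)$ is the probability that an added vertex $a$ is not core and its cluster contains a neighbour of $x$ or $y$. By (5), $p_L\to0$ uniformly at distance at least $L^\xi$ from $x$ and $y$. The excluded set is a vanishing fraction of $Z$. Since $|Z|^2\le C_KL^s$, the bound tends to $0$. ∎

Let $\Xi_L$ consist of the edges of $G$ between core vertices, rescaled by $(z_1,z_\perp)\mapsto(z_1/L,z_\perp/L^\xi)$ and viewed as links.

**Lemma 7.** *Conditionally on $\mathcal A$, the process $\Xi_L$ converges in law to $\Xi$ with $\lambda=\beta\rho^2\theta^2$, in the vague topology on links.*

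*Proof.* Given the tiling, the cores of different tiles are independent. Apart from the tiles of $x$ and $y$, their sizes have mean $(\rho\theta+o(1))n^d$ and second moment $O(n^{2d})$. By Chebyshev's inequality, the rescaled core vertices, each given mass $L^{-s/2}$, converge in probability to $\rho\theta$ times Lebesgue measure.

On a compact set of links the span is bounded below. Given $\mathcal F$, the corresponding edges are independent, with probabilities $(\beta+o(1))L^{-s}(t'-t)^{-s}$ uniformly. So the conditional intensity converges in probability to that of $\Xi$, and the conditional law converges to the Poisson law. Finally, $\mathcal A\in\mathcal F$ has probability bounded below. ∎

### E. Proof of Theorem 1

Condition on $\mathcal A$. Lemma 5, applied to $(x,y)$, shows that $Y_L$ is tight. By (8), $f_L$ is tight in the uniform topology, and $h_L(t)\to t$ uniformly in probability.

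Take a subsequence along which $(\Xi_L,Y_L,f_L)$ converges in law to some $(\Xi,Y,f)$. By Skorokhod's theorem we may realise the networks on one probability space so that this convergence is almost sure. By (8) and lower semicontinuity of the energy, $I(f)\le Y$.

**Step 1: $f$ is a route.** Fix $\varepsilon>0$. Choose $K$ so that $Y_L\le K$ with probability at least $1-\varepsilon$, and take $\delta$ from Lemma 6. With probability at least $1-C\varepsilon$, the conclusions of that lemma hold for the geodesic for infinitely many $L$ in the subsequence.

For those $L$, the geodesic has at most $2/\delta$ edges of length at least $\delta L$, and they give links of $\Xi_L$. They occupy disjoint parameter intervals, each of length at least $\delta/2$ and together of length at least $1-\varepsilon$. Along a further subsequence they converge to links of $\Xi$ on the graph of $f$, of total span at least $1-\varepsilon$.

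Distinct links on the graph of $f$ cannot overlap in time, because no two are collinear. Letting $\varepsilon\to0$ shows that $f$ is almost surely a route. Hence

$$W_\lambda\le I(f)\le Y<\infty. \tag{9}$$

**Step 2: $Y\le W_\lambda$.** A *chain* is a finite set of links with disjoint closed time intervals in $(0,1)$. Its energy is that of the polygonal line from $(0,0)$ through its links to $(1,0)$. For $\delta\in(0,1)$, give it the size

$$J=1+(\text{number of links})+(\text{uncovered time})/\delta .$$

For $\eta>0$, let $V_{\delta,\eta}(\Xi)$ be the infimum of the energy over chains with all spans greater than $\delta$ and with $\delta^\chi J<\eta$. The constraints are strict, so $\limsup_LV_{\delta,\eta}(\Xi_L)\le V_{\delta,\eta}(\Xi)$. Applying Lemma 1 to the links of span greater than $\delta$ in an arbitrary route gives

$$\limsup_{\delta\to0}V_{\delta,\eta}(\Xi)\le W_\lambda. \tag{10}$$

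On the event $V_{\delta,\eta}(\Xi_L)<K$, choose an optimal chain. It is determined by $\mathcal F$ and the edges longer than $\delta L$. Since $|z|\le z_1+|z_\perp|^2/(2z_1)$ for $z_1>0$, its polygonal line has length at most $L+L^\chi V_{\delta,\eta}(\Xi_L)$ in the original coordinates. The same inequality bounds the total length of its gaps by $L\cdot(\text{uncovered time})+KL^\chi$.

For large $L$ we can thus cut the gaps into at most $3J$ pieces of length at most $\delta L/2$. Move each new cutting point to a core vertex in its tile. This changes the length by $O(n/\delta)=o(L^\chi)$, and leaves admissible pairs at distance at most $\delta L$.

Given $\mathcal F$, the values of $X$ for these pairs use only edges that are independent of the chosen chain. By Lemma 5, their sum has conditional mean at most $CJ(\delta L)^\chi\le C\eta L^\chi$. Markov's inequality gives

$$\mathbb P\big(Y_L>V_{\delta,\eta}(\Xi_L)+\sqrt\eta,\ \ V_{\delta,\eta}(\Xi_L)<K\big)\le C\sqrt\eta+o(1),$$

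with $C$ independent of $\delta,\eta,K$. Let $L\to\infty$, then $K\to\infty$, then $\delta\to0$, using Fatou's lemma and (10). We obtain

$$\mathbb P(Y>W_\lambda+\sqrt\eta)\le C\sqrt\eta .$$

Now let $\eta\to0$.

**Step 3: identification.** By (9) and Step 2, $Y=I(f)=W_\lambda$ almost surely. A minimiser therefore exists, and by Lemma 2 it is unique. So every subsequential limit has the law of $(W_\lambda,\varphi_\lambda)$.

The map $u\mapsto au$ multiplies the intensity by $a^{-2(d-1)}$ and all energies by $a^2$. This gives the stated dependence on $\lambda$.

**Step 4: moments.** In Network II, Lemma 5 bounds $\mathbb E[Y_L^p;\mathcal G]$ uniformly in large $L$. Lemma 4 and the Cauchy–Schwarz inequality give $\mathbb E[Y_L^p;\mathcal G^c]\to0$. By (8), $(D/L^\xi)^2\le Y_L(1+Y_L)/2$. Thus all powers of both variables are uniformly integrable. Positivity of the constants follows from Theorems 2 and 3, which we prove next. ∎

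### F. Proofs of Theorems 2 and 3

Almost surely no link lies on the time axis, so the zero function is not a route. Since the minimum is attained, $W_1>0$ and $\|\varphi_1\|_\infty>0$.

The law of $\Xi$ is invariant under translations, under shears $(t,u)\mapsto(t,u+tv)$, and under the maps $(t,u)\mapsto(at,a^\xi u)$. Hence the minimal energy between two fixed points, with time difference $\tau$ and transversal difference $w$, has the law of

$$\frac{|w|^2}{2\tau}+\tau^\chi W_1. \tag{11}$$

*Lower tail.* Let $a<1/8$. By (2), with probability at least $ca^s$ there is a link from $[a,2a]\times\{|u|\le a^\xi\}$ to $[1-2a,1-a]\times\{|u|\le a^\xi\}$. Its energy is at most $4a^\chi$. The two remaining gaps involve only shorter links, which are independent of it. By (11), both can be crossed with energy at most $Ca^\chi$, with probability at least $1/4$. Therefore $\mathbb P(W_1\le Ca^\chi)\ge ca^s$.

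*Upper tail.* A process of intensity $N$ is the union of $N$ independent processes of intensity $1$. The scaling in $\lambda$ then gives

$$\mathbb P(W_1>N^{1/(d-1)}z)\le\mathbb P(W_1>z)^N .$$

So $W_1$ has a finite exponential moment. Now force the route through the points $(j/k,0)$. By (11), $W_1$ is at most $k^{-\chi}$ times a sum of $k$ independent copies of $W_1$. A Chernoff bound gives $\mathbb P(W_1>Ck^{1-\chi})\le e^{-k}$, which proves Theorem 2.

Any $f$ vanishing at $0$ and $1$ satisfies $|f(t)|^2\le2t(1-t)I(f)\le I(f)/2$. Since $2/(1-\chi)=1/(1-\xi)$, Theorem 3 follows. ∎

## VI. Discussion

### A. The range of the decay exponent

The formula for $\chi$ cannot hold on a larger interval.

**Proposition 4.** *Allow any $s>d$ in (1), and fix $\varepsilon>0$. In both networks, with probability tending to one, $T-L\le L^\varepsilon$ if $s\le d+1$, and $T-L\ge L^{1-\varepsilon}$ if $s\ge2d$.*

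*Proof.* Write $\chi(s')$ for the exponent of Section IV at a value $s'\in(d+1,2d)$.

Suppose $s\le d+1$. Section V B needs only $d<s<2d$. Lemma 5 holds with exponent $\chi(s')$ whenever $H(r)\ge cr^{-s'}$ for $r\ge1$. Take $s'$ just above $d+1$.

Suppose $s\ge2d$. Lemma 6(a) needs only $H(r)\le Cr^{-s'}$ and, in Network II, that the tiles are occupied. Take $s'$ just below $2d$. With probability close to one, a path of excess at most $L^{\chi(s')}$ must then use an edge of $G$ of length at least $\delta L$ inside a cylinder of volume $O(L^{s'/2})$. The expected number of such edges is $O(L^{s'-s}+L^{d-s})$, which tends to $0$. ∎

### B. Percolation and connectivity

The authors of [1] asked whether isolated vertices and small clusters affect the exponents. Under (1) they do not, at any supercritical intensity. They enter the limit only through the factor $\theta^2$ in $\lambda$, which contains one factor $\theta$ for each end of a long edge. In Network I our statements concern convergence in law; we make no claim about moments there.

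### C. Comparison with short-range networks

Exponents with $\xi>3/4$ do not conflict with [3], whose proof uses concentration on the scale $\sqrt L$. Here finitely many edges of length comparable to $L$ account for most of the path, and the fluctuations can be larger.

The table also shows that an exponent pair does not determine the limit law. At $s=10/3$ the planar exponents are those of KPZ, yet the limit is not Tracy–Widom. Likewise, our results at $s=16/5$ and $s=17/5$ neither confirm nor refute the short-range conjectures of [1].

## VII. Conclusions

For soft random geometric graphs with power-law tails, and for excluded region graphs with such links added, we have determined both exponents and the joint scaling limit of the travel time and the geodesic. The KPZ relation holds throughout, and the local structure of the network affects only the scale factor $\beta\rho^2\theta^2$. The choice $d=2$, $s=7/2$ gives a rotation-invariant spatial network with wandering exponent exactly $3/4$ and non-Gaussian travel times, which answers both existence questions of [1]. An explicit formula for the law of $W_1$ remains to be found.
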